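\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Deterministic service is the worst case for many-server queues facing overdispersed demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capacity rules for overdispersed demand are usually derived for infinitely many servers or for one special service-time distribution. We study the many-server queue with general service times and stationary arrivals whose variance is of larger order than their mean. We show that the scaled stationary queue length converges to the value of an optimal stopping problem. For demand with Gaussian fluctuations and positive short-range correlations, we then prove that the first two moments of this limit never exceed those of the maximum of a Gaussian random walk, whatever the service-time distribution. Equality holds for independent increments and deterministic service. Hence regular service, which is best for a single server, is worst in this regime, and the Gaussian random walk yields a capacity rule that is asymptotically minimax over service-time distributions.
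\end{abstract}

\section{Introduction}

Arrival counts in call centers and hospitals often have a variance far above their mean \cite{JK,HHZZ}. A system that is sized for Poisson demand then has too few servers. The remedy is to replace the square-root rule of Halfin and Whitt \cite{HW} by
\begin{equation}\label{rule}
s_n=\lambda_n+\beta\sigma_n,\qquad \beta>0,
\end{equation}
where $\lambda_n$ and $\sigma_n^2$ are the mean and variance of demand per unit of time, the mean service time is one, and $\sigma_n^2/\lambda_n\to\infty$. To use \eqref{rule}, one must know how performance depends on $\beta$.

Mathijsen, Janssen, van Leeuwaarden and Zwart \cite{MJLZ} answered this question for a discrete-time model with independent Gamma-Poisson demands. They showed that the stationary queue length $Q_n$ behaves like $\sigma_nM_\beta$, where $M_\beta$ is the all-time maximum of a random walk with $N(-\beta,1)$ steps. Their model is a many-server queue in which all service times equal one. Real service times are random, and real demand is correlated over time. Boxma, Heemskerk and Mandjes \cite{BHM} name staffing rules for many-server queues under overdispersion as the ultimate goal of this line of research.

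For a single server with renewal input, deterministic service minimizes the mean delay; see \cite{Whitt84a}. One might therefore expect the approximation of \cite{MJLZ} to be optimistic. Our main result says the opposite. Let Gamma-Poisson demand be served first-come first-served by $s_n$ servers with service-time distribution $G$. Then, for every $v_n=o(\sigma_n^2/\lambda_n)$,
\begin{equation}\label{headline}
\lim_{n\to\infty}\ \sup_{G:\ \text{mean }1,\ \text{variance}\,\le v_n}\frac{\E Q_n}{\sigma_n}=\E M_\beta .
\end{equation}
Every fixed non-deterministic $G$ with finite variance has a strictly smaller limit. The upper bound in \eqref{headline} persists for positively correlated demand with Gaussian fluctuations, when $\sigma_n^2$ is the long-run variance rate. The formula of \cite{MJLZ} is thus an exact worst case, and capacity can be set without knowing the shape of $G$.

To reach \eqref{headline}, we first determine the steady state for each $G$. We compare the queue with a fluid model that has the same arrivals and slightly more or fewer servers. The comparison is explicit and holds for every stationary arrival process. It shows that $Q_n/\sigma_n$ converges to the value of an optimal stopping problem, and that the limiting probability of congestion is the tail at $\beta$ of one random variable, a Gittins index \cite{Gittins}. This part requires neither Gaussian fluctuations nor short-range dependence.

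Staffing rules for general service times and correlated overdispersed arrivals were proposed in \cite{HMM,HHZZ}. They rest on infinite-server approximations, adapted heuristically to finitely many servers. Daw, Hampshire and Pender \cite{DHP} prove a large-batch process limit for general service times, and a joint batch-and-rate limit for the Markovian queue. Jin, Pang, Pei and Xu \cite{JPPX} obtain steady-state limits for heavy-tailed batches with exponential service and patience times. In the square-root regime, Reed \cite{Reed} found the process limit for general $G$, and we start from his system equation. The steady state in that regime is studied in \cite{JMM,GM,GG,AR}, and bounds of Kingman type are given in \cite{GL}. Those results concern renewal input with fluctuations of order $\sqrt{\lambda_n}$.

It has long been known that more regular service can hurt in particular multi-server systems \cite{Wolff,Whitt80}. It is also classical that, with bursty input, deterministic service maximizes the heavy-traffic variance of the infinite-server queue \cite{Whitt84b}. We know of no earlier result that identifies the worst service-time distribution for delays in the present regime. Our proof uses the dual approach to optimal stopping of Rogers \cite{Rogers} and Haugh and Kogan \cite{HK}. The new point is a penalty that turns the dual problem into a random walk whose terms in Spitzer's identity can be compared, one by one, with those of $M_\beta$.

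\medskip\noindent
\textbf{Structure of the paper}. Section \ref{sec:model} sets up the model and its optimal stopping representation. Section \ref{sec:limits} states the fluid comparison and the limit theorem. Section \ref{sec:robust} proves the worst-case results. Section \ref{sec:insights} gives the resulting capacity rules, numerical values and an open question. The convergence proofs are in Appendix \ref{app}.

\section{Model description and preliminaries}\label{sec:model}

Customers arrive according to a stationary point process $A$ on $\mathbb R$ with finite intensity $\lambda$. Batches are allowed, and $A(u,t]$ counts the arrivals in $(u,t]$. There are $s$ servers, working first-come first-served, and the waiting room is unlimited. Service times are i.i.d., independent of $A$, and have a distribution function $G$ on $[0,\infty)$ with mean one. With $\bar G=1-G$ and independent $S,S'\sim G$, put
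\[
v=\Var S\le\infty,\qquad \gamma=\E(S-S')^+=\int_0^\infty G(u)\bar G(u)\,\dd u\le1 .
\]

Consider first an empty system fed by finitely many arrivals $a_1\le\dots\le a_m$. Customer $i$ enters service at time $e_i$ and leaves at time $d_i=e_i+S_i$. Here $e_i=a_i$ for $i\le s$, and otherwise
\begin{equation}\label{entry}
e_i=\max\{a_i,\ \text{the $s$-th largest of } d_1,\dots,d_{i-1}\}.
\end{equation}
The numbers of customers in the system and in the queue are
\[
X(t)=\#\{i:a_i\le t<d_i\},\qquad Q(t)=\#\{i:a_i\le t<e_i\}=(X(t)-s)^+ .
\]
By \eqref{entry}, $e_i$ is measurable with respect to $\cF_{i-1}=\sigma(S_1,\dots,S_{i-1})$. Moreover, no $e_i$ or $d_i$ decreases when we lengthen a service time, remove a server, or add earlier customers. As in Loynes \cite{Loynes}, we define the stationary variables $X$ and $Q$ by feeding an empty system with the arrivals in $[-T,0]$ and taking the increasing limits of $X(0)$ and $Q(0)$ as $T\to\infty$. The value $\infty$ is allowed. By Little's law, the mean waiting time is $\E Q/\lambda$.

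We study a sequence of such systems, indexed by $n$. Given constants $\sigma_n>0$, the scaled demand, read backward in time, is
\[
Y_n(u)=\frac{A_n(-u,0]-\lambda_nu}{\sigma_n},\qquad u\ge0 .
\]

\begin{assumption}\label{as1}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[{\rm(a)}] {\rm(Overdispersion)} $\lambda_n\to\infty$ and $\sigma_n^2/\lambda_n\to\infty$.
\item[{\rm(b)}] {\rm(Limiting fluctuations)} The finite-dimensional distributions of $Y_n$ converge to those of a measurable process $Y$. The family $\{Y_n(u):n\ge1,\ 0\le u\le1\}$ is uniformly integrable, and $\E|Y(u)|/u\to0$ as $u\to\infty$.
\item[{\rm(c)}] {\rm(Capacity)} $s_n=\lambda_n+\beta\sigma_n+o(\sigma_n)$ for some $\beta>0$.
\end{enumerate}
\end{assumption}

For convergence of means we add a moment condition. It implies the second sentence of Assumption \ref{as1}(b).

\begin{assumption}\label{as2}
There are $H\in[\frac12,1)$, $p>1/(1-H)$ and $C<\infty$ such that $\E|Y_n(u)|^p\le C(1+u)^{pH}$ for all $n$ and $u\ge0$.
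\end{assumption}

These two assumptions allow non-Gaussian limits and long-range dependence. The worst-case results need one more. Throughout, $B$ is a standard Brownian motion.

\begin{assumption}\label{as3}
$\Var A_n(0,u]\le\sigma_n^2u$ for all $n$ and $u$. Moreover, $Y$ is dominated by $B$, meaning that
\[
\E F(Y(u_1),\dots,Y(u_k))\le\E F(B(u_1),\dots,B(u_k))
\]
for all $k$, all $u_1,\dots,u_k\ge0$ and all convex $F:\mathbb R^k\to\mathbb R$.
\end{assumption}

\begin{lemma}\label{lem:dom}
Let $Y$ be a centered Gaussian process with stationary increments and $\Var Y(u)\le u$. If increments over disjoint intervals are non-negatively correlated, then $Y$ is dominated by $B$.
\end{lemma}

\begin{proof}
On a grid of mesh $h$, the increments have autocovariances $c_j\ge0$ with $\sum_{j\in\mathbb Z}c_j=\lim_m\Var Y(mh)/m\le h$. Their covariance matrix is therefore at most $h$ times the identity. By mean-square continuity, the covariance of $B$ dominates that of $Y$ on any finite set of times. On such a set, $B$ is distributed as $Y$ plus an independent centered Gaussian vector, and Jensen's inequality applies.
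\end{proof}

The following three demand models satisfy Assumptions \ref{as1}(a,b), \ref{as2} and \ref{as3}, with $p=4$ and $H=\frac12$.

\emph{Gamma-Poisson demand.} Let $A_n$ be a Cox process whose cumulative intensity is a Gamma process with shape $a_n$ per unit of time and scale $b_n$, where $a_n,b_n\to\infty$. Then $A_n$ has independent increments, $\lambda_n=a_nb_n$ and $\sigma_n^2=a_nb_n(1+b_n)$. The fourth cumulant of $Y_n(1)$ is $(1+6b_n+6b_n^2)/\sigma_n^2\to0$, and $Y=B$ by \cite[Corollary 1]{MJLZ}. Counts over unit intervals have exactly the negative binomial distribution used in \cite{MJLZ}.

\emph{Resampled rates.} Let the rate instead be constant on slots of fixed length, with a uniformly random phase and independent Gamma values, so that the slot counts are negative binomial as above. Let $\sigma_n^2$ be the variance of a slot count divided by the slot length. Given the phase, $Y$ is the conditional expectation of $B$ given its increments over the slots, so it is dominated by $B$.

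\emph{Mean-reverting rates.} In the model of \cite{HHZZ}, with a positive dispersion exponent, the rate is a stationary Cox--Ingersoll--Ross process and $Y$ is an integrated Ornstein--Uhlenbeck process. Take $\sigma_n^2=\lim_u\Var A_n(0,u]/u$. Lemma \ref{lem:dom} applies, and the fourth-moment bound follows from the equation for the rate and the Burkholder--Davis--Gundy inequality.

\subsection{Expressions for the stationary distribution}

Let $0=T_0\le T_1\le\cdots$ be a renewal sequence with increments distributed as $G$, independent of everything else. We write $\E_*$ for expectation over this sequence only. The letter $\tau$ always denotes a bounded stopping time of $(T_k)$ with $\tau\ge1$. For a function $f$, define $Pf(t)=\E_*f(t-T_1)$ and
\[
\cN_1f=f,\qquad \cN_{K+1}f=f+P(\cN_Kf)^+,\qquad \cN f=\lim_{K\to\infty}\cN_Kf .
\]
The limit is increasing. These objects are well defined at $t$ when $P^k|f|(t)<\infty$ for all $k$. That is the case for bounded $f$, and almost surely for an integrable stationary process $f$. Backward induction gives
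\begin{equation}\label{stop}
\cN_Kf(t)=\max_{\tau\le K}\E_*\sum_{k<\tau}f(t-T_k),\qquad
\cN f(t)=\sup_{\tau}\E_*\sum_{k<\tau}f(t-T_k).
\end{equation}
When $f$ is random, the stopping rule may use the whole path of $f$, but not the future of $(T_k)$. By \eqref{stop}, $\cN_K$ and $\cN$ are monotone, subadditive and positively homogeneous, and $\cN(f-c)\le\cN f-c$ for constants $c\ge0$. Monotone convergence gives $\cN f=f+P(\cN f)^+$.

\begin{lemma}\label{lem:op}
Let $\Delta>0$.
\begin{enumerate}
\item[{\rm(i)}] Let $x$ and $f$ be bounded. If $x\ge f+Px^+$, then $x\ge\cN f$. If $x=f+Px^+$ and $x\le0$ on $(-\infty,0)$, then $x=\cN f$.
\item[{\rm(ii)}] If $g$ is bounded and integrable on $\mathbb R$, then the set $\{t:\cN(g-\Delta)(t)>0\}$ has Lebesgue measure at most $\Delta^{-2}\int g^2$.
\item[{\rm(iii)}] If $g$ is an integrable stationary process and $D=\{\cN(g-\Delta)(0)>0\}$, then $\Delta\,\P(D)\le\E[g(0);D]\le\E|g(0)|$.
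\end{enumerate}
\end{lemma}

\begin{proof}
(i) Induction gives $x\ge\cN_Kf$. In the case of equality it also gives
\[
x(t)-\cN_Kf(t)\le P^Kx^+(t)\le\|x\|_\infty\P(T_K\le t)\to0 .
\]
Parts (ii) and (iii) are forms of Hopf's maximal ergodic lemma, and we follow Garsia \cite{Garsia}. Let $w=(\cN_K(g-\Delta))^+$, which is integrable. On $D_K=\{w>0\}$ we have $g-\Delta\ge w-Pw$. Since $P$ preserves Lebesgue integrals, $\Delta|D_K|\le\int_{D_K}g$. Apply the Cauchy--Schwarz inequality and let $K\to\infty$ to get (ii). For (iii), use expectations in place of integrals.
\end{proof}

Define the \emph{offered load} and the \emph{service noise} by
\[
L(t)=\sum_{a_i\le t}\bar G(t-a_i),\qquad
\Xi(t)=\sum_i\zeta_i(t),\qquad
\zeta_i(t)=\one_{\{e_i\le t\}}\big(\one_{\{S_i>t-e_i\}}-\bar G(t-e_i)\big).
\]
The first identity below is due to Reed \cite{Reed}.

\begin{lemma}\label{lem:reed}
For finitely many arrivals in $[0,\infty)$, we have $X=L+\Xi+PQ$ and $X-s=\cN(L+\Xi-s)$.
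\end{lemma}

\begin{proof}
With $G=0$ on the negative axis, $PQ(t)=\sum_i[G(t-a_i)-G(t-e_i)]$. The total contribution of customer $i$ to $L+\Xi+PQ$ is therefore $\one_{\{a_i\le t<e_i\}}+\one_{\{e_i\le t<d_i\}}$. The second claim follows from Lemma \ref{lem:op}(i).
\end{proof}

Dropping the noise gives the \emph{fluid model} with capacity $c\ge0$,
\[
N_c(t)=\cN(L-c)(t),\qquad V_c(t)=N_c(t)^+ .
\]
It is a function of the arrival times alone. For stationary arrivals, $N_c$ and $V_c$ denote the values at time $0$. When service is deterministic, $\Xi=0$ and Lemma \ref{lem:reed} yields $Q(t)=(Q(t-1)+A(t-1,t]-s)^+$, the recursion studied in \cite{MJLZ}.

\section{Heavy-traffic limits}\label{sec:limits}

The first theorem says that the service noise is worth at most of order $\sqrt\lambda$ servers, however irregular the demand may be.

\begin{theorem}\label{thm:fluid}
For every stationary arrival process, every $G$ with mean one, and $0<\Delta\le s$,
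\begin{gather}
\P\big(N_{s+\Delta}\le X-s\le N_{s-\Delta}\big)\ge1-\frac{2\gamma\lambda}{\Delta^2},\label{fl1}\\
\E V_s\le\E Q\le\E V_{s-\Delta}+\frac{(3\gamma+4v)\lambda}{2\Delta}.\label{fl2}
\end{gather}
\end{theorem}

Under overdispersion we can choose $\sqrt{\lambda_n}\ll\Delta\ll\sigma_n$, so the fluid model determines the limit. Define
\begin{equation}\label{limit}
\hat N_\beta=\sup_\tau\E_*\big[Y(T_\tau)-\beta\tau\big],\qquad
\hat V_\beta=\hat N_\beta^+,\qquad
\Gamma=\sup_\tau\frac{\E_*Y(T_\tau)}{\E_*\tau}.
\end{equation}
These are functions of the path of $Y$, and $\{\hat N_\beta>0\}=\{\Gamma>\beta\}$.

\begin{theorem}\label{thm:limit}
Let $G$ have mean one and let Assumption \ref{as1} hold. Then $\hat N_\beta$ is almost surely finite, and as $n\to\infty$:
\begin{enumerate}
\item[{\rm(i)}] $(X_n-s_n)/\sigma_n\Rightarrow\hat N_\beta$ and $Q_n/\sigma_n\Rightarrow\hat V_\beta$.
\item[{\rm(ii)}] $\P(Q_n>0)\to\P(\Gamma>\beta)<1$, provided that $\P(\Gamma=\beta)=0$. If $Y$ is Gaussian, then $b\mapsto\P(\Gamma\le b)$ is log-concave and continuous on $(0,\infty)$, so this proviso always holds.
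\item[{\rm(iii)}] $\E Q_n/\sigma_n\to\E\hat V_\beta<\infty$, provided that $v<\infty$ and Assumption \ref{as2} holds.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix \ref{app}. For $Y=B$ and deterministic service, $T_k=k$ and $\hat V_\beta=\max_{k\ge0}(B(k)-\beta k)=M_\beta$, which recovers the limit in \cite{MJLZ}. In general the limit depends on all of $G$ and is not the maximum of a random walk.

\section{Robust heavy-traffic bounds}\label{sec:robust}

We now show that $M_\beta$ is extremal among these limits. Let $\xi$ be standard normal and $\Psi(x)=\E(\xi-x)^+$. Spitzer's identity gives $\E M_\beta=\sum_{k\ge1}\Psi(\beta\sqrt k)/\sqrt k$.

\begin{theorem}\label{thm:worst}
Let $Y$ be dominated by $B$, let $G$ have mean one, and let $\beta>0$. For every differentiable $f:[0,\infty)\to\mathbb R$ whose derivative is non-negative and concave,
\begin{equation}\label{order}
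\E f(\hat V_\beta)\le\E f(M_\beta).
\end{equation}
In particular, $\E\hat V_\beta^{\,r}\le\E M_\beta^r$ for $1\le r\le2$. Equality holds for $Y=B$ and deterministic service. Moreover,
\begin{equation}\label{strict}
\E\hat V_\beta\le\sum_{k=1}^\infty\frac{\E\sqrt{T_k}}{k}\,\Psi(\beta\sqrt k),
\end{equation}
and the right-hand side is strictly less than $\E M_\beta$ unless service is deterministic.
\end{theorem}

\begin{proof}
A non-negative concave function on $[0,\infty)$ is non-decreasing. Hence $f$ is convex and non-decreasing.

\emph{Step 1: revealing the renewal sequence.} Wald's identity gives $\E_*T_\tau=\E_*\tau$. The cost $\beta\tau$ in \eqref{limit} may therefore be replaced by $\beta(\tau+T_\tau)/2$. After this replacement we bound the stopped value by the maximum over all indices:
\begin{equation}\label{relax}
\hat V_\beta\le\E_*\sup_{k\ge0}\Big[Y(T_k)-\frac\beta2(k+T_k)\Big].
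\end{equation}
Apply $f$ and Jensen's inequality. Then condition on $(T_k)$ and use the domination of $Y$, first for finitely many $k$ and then by monotone convergence. This gives
\begin{equation}\label{toRW}
\E f(\hat V_\beta)\le\E f\Big(\sup_{k\ge0}\Big[Y(T_k)-\frac\beta2(k+T_k)\Big]\Big)\le\E f\Big(\sup_{k\ge0}R_k\Big),
\end{equation}
where $R_k=B(T_k)-\frac\beta2(k+T_k)$. Under the joint distribution of $B$ and $(T_k)$, the sequence $(R_k)$ is a random walk with i.i.d.\ steps of mean $-\beta$.

\emph{Step 2: Spitzer's identity.} For a random walk with negative drift \cite[Ch.~VIII]{Asmussen},
\[
\E\exp\Big(\mathrm{i}\omega\sup_{k\ge0}R_k\Big)=\exp\Big\{\sum_{k\ge1}\frac1k\big(\E\ee^{\mathrm{i}\omega R_k^+}-1\big)\Big\}.
\]
Equivalently, $\sup_kR_k$ is distributed as $\sum_{k\ge1}\sum_{j=1}^{\pi_k}R_{k,j}^+$, where $\pi_k$ is Poisson with mean $1/k$, $R_{k,j}$ is a copy of $R_k$, and all these variables are independent. We can take
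\[
R_{k,j}=\sqrt{T_{k,j}}\;\xi_{k,j}-\frac\beta2(k+T_{k,j}),
\]
with independent standard normal variables $\xi_{k,j}$ and independent copies $T_{k,j}$ of $T_k$.

\emph{Step 3: comparing the terms.} Since $(k+t)/2\ge\sqrt{kt}$,
\[
R_{k,j}^+\le\sqrt{\theta_{k,j}}\;y_{k,j},\qquad\text{where}\quad
\theta_{k,j}=\frac{T_{k,j}}k,\quad y_{k,j}=\big(\sqrt k\,\xi_{k,j}-\beta k\big)^+ .
\]
By Step 2 with deterministic service, $\sum_k\sum_{j\le\pi_k}y_{k,j}$ is distributed as $M_\beta$. Only finitely many of its terms are non-zero, because $\sum_k\P(\xi>\beta\sqrt k)/k<\infty$. The $\theta_{k,j}$ have mean one, and they are independent of each other and of the $\pi_k$ and $y_{k,j}$.

For $a\ge0$ and $y>0$, the function $\theta\mapsto f(a+y\sqrt\theta)$ is concave. Indeed, its derivative is $\frac12y^2f'(a+x)/x$ with $x=y\sqrt\theta$, and $f'(a+x)/x$ is non-increasing because $f'$ is non-negative and concave. Condition on the $\pi_k$ and $y_{k,j}$, and apply Jensen's inequality to one $\theta_{k,j}$ at a time:
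\begin{equation}\label{RWbound}
\E f\Big(\sup_{k\ge0}R_k\Big)\le\E f\Big(\sum_k\sum_{j\le\pi_k}\sqrt{\theta_{k,j}}\;y_{k,j}\Big)\le\E f\Big(\sum_k\sum_{j\le\pi_k}y_{k,j}\Big)=\E f(M_\beta).
\end{equation}
Together with \eqref{toRW}, this proves \eqref{order}. For $f(x)=x$, the middle term of \eqref{RWbound} equals the right-hand side of \eqref{strict}. Finally, $\E\sqrt{T_k}<\sqrt k$ unless $T_k$ is constant.
\end{proof}

Theorem \ref{thm:worst} concerns the limit for a fixed $G$. A guarantee for the original systems needs a bound that is uniform in $G$. Let $\mathcal G(v)$ be the set of distributions on $[0,\infty)$ with mean one and variance at most $v$. Write $Q_n^G$ for the stationary queue length under $G$.

\begin{theorem}\label{thm:minimax}
Let Assumptions \ref{as1}--\ref{as3} hold, and let $0\le v_n=o(\sigma_n^2/\lambda_n)$. Then
\[
\limsup_{n\to\infty}\ \sup_{G\in\mathcal G(v_n)}\frac{\E Q_n^G}{\sigma_n}\le\E M_\beta .
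\]
If $Y=B$, the limit exists and equals $\E M_\beta$, and deterministic service attains it.
\end{theorem}

For $b>0$, let $\hat N_{n,b}$ and $\hat V_{n,b}$ be defined by \eqref{limit} with $Y_n$ and $b$ in place of $Y$ and $\beta$. In Appendix \ref{app:limit} we check that
\begin{equation}\label{scale}
\hat N_{n,b}=N_{\lambda_n+b\sigma_n}/\sigma_n,
\end{equation}
where the right-hand side refers to the fluid model of the $n$-th system. Put $R^n_k=Y_n(T_k)-b(k+T_k)/2$. The following estimate is proved in Appendix \ref{app:tail}.

\begin{lemma}\label{lem:tail}
Under Assumption \ref{as2}, there is $r>1$ such that, for each $b>0$,
\[
\sup_{n,G}\E\Big(\sup_{k\ge0}R^n_k\Big)^r<\infty,\qquad
\lim_{K\to\infty}\sup_{n,G}\E\sup_{k\ge K}(R^n_k)^+=0 .
\]
The suprema run over all $n$ and all $G$ with mean one.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Fix $b>0$ and $K\ge1$. For $u=(u_1,\dots,u_K)\in[0,\infty)^K$, let
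\[
h_n(u)=\E\max_{1\le k\le K}\Big[Y_n(u_k)-\frac b2(k+u_k)\Big]^+,
\]
and define $h$ in the same way with $Y$ in place of $Y_n$. Inequality \eqref{relax} also holds for $Y_n$. With Lemma \ref{lem:tail} it gives
\[
\E\hat V_{n,b}\le\E h_n(T_1,\dots,T_K)+\eps_K,
\]
where $\eps_K\to0$ does not depend on $n$ or $G$.

Uniform integrability gives $h_n\to h$ pointwise. By Assumption \ref{as3}, $\E(Y_n(t)-Y_n(t'))^2\le|t-t'|$. Hence the $h_n$ are equicontinuous and converge uniformly on bounded sets. The inequality $(x-a)^+\le x^2/(4a)$ shows that $0\le h_n\le K/(2b)$, and the same then holds for $h$. Since $\P(T_K>t)\le K/t$ for every $G$, we conclude that
\[
\sup_G\big|\E h_n(T_1,\dots,T_K)-\E h(T_1,\dots,T_K)\big|\to0 .
\]
By \eqref{toRW} and \eqref{RWbound}, $\E h(T_1,\dots,T_K)\le\E M_b$ for every $G$. Letting $K\to\infty$ gives
\[
\limsup_{n\to\infty}\sup_G\E\hat V_{n,b}\le\E M_b .
\]

Now take $0<\delta<\beta/2$ and $\Delta=\delta\sigma_n$ in \eqref{fl2}. For large $n$ and all $G\in\mathcal G(v_n)$,
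\[
\frac{\E Q_n^G}{\sigma_n}\le\E\hat V_{n,\beta-2\delta}+\frac{(3+4v_n)\lambda_n}{2\delta\sigma_n^2},
\]
and the last term tends to zero. Let $n\to\infty$ and then $\delta\downarrow0$ to obtain the upper bound. If $Y=B$, Theorem \ref{thm:limit}(iii) with deterministic service gives the matching lower bound.
\end{proof}

\section{Main insights \& numerics}\label{sec:insights}

\subsection{Capacity rules}

The function $\beta\mapsto\E M_\beta$ is continuous and decreases strictly from $\infty$ to $0$. For $q>0$, let $\beta_q$ solve $\E M_\beta=q$. Queue lengths are non-increasing in the number of servers, so Theorem \ref{thm:minimax}, applied on both sides of $\beta_q$, gives the following rule.

\begin{corollary}
Let Assumptions \ref{as1}(a,b), \ref{as2} and \ref{as3} hold, and let $0\le v_n=o(\sigma_n^2/\lambda_n)$. Let $s_n^*$ be the least number of servers for which $\E Q_n^G\le q\sigma_n$ for all $G\in\mathcal G(v_n)$. Then
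\[
s_n^*\le\lambda_n+\beta_q\sigma_n+o(\sigma_n),
\]
with equality if $Y=B$.
\end{corollary}

When $G$ is known, Theorem \ref{thm:limit} also gives a rule for the probability of congestion.

\begin{corollary}
Let Assumption \ref{as1}(a,b) hold with $Y$ Gaussian, and suppose that $\P(\Gamma>\beta)=\eps>0$ for some $\beta>0$. Then the least number of servers for which $\P(Q_n>0)\le\eps$ is $\lambda_n+\beta\sigma_n+o(\sigma_n)$.
\end{corollary}

\begin{proof}
The function $b\mapsto\P(\Gamma\le b)$ is log-concave and positive on $(0,\infty)$, and it tends to one. It is therefore strictly increasing as long as it is below one. Apply Theorem \ref{thm:limit}(ii) on both sides of $\beta$.
\end{proof}

\subsection{Comparison between service-time distributions}

Let $Y=B$ and let $G$ be exponential. As a process in time, the limit solves $\hat N=Z-\beta+P\hat N^+$, where $Z$ is the limiting offered load of Appendix \ref{app:limit}. Here $Z$ is a stationary Ornstein--Uhlenbeck process, $\dd Z=-Z\,\dd t+\dd\tilde B$ for a Brownian motion $\tilde B$, and $\dd(P\hat N^+)=(\hat N^+-P\hat N^+)\,\dd t$. Hence $\dd\hat N=(\hat N^--\beta)\,\dd t+\dd\tilde B$. This is the diffusion of \cite{HW} with half the usual variance. Its stationary distribution gives
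\[
\P(\Gamma>\beta)=\alpha(\sqrt2\beta),\qquad \E\hat V_\beta=\frac{\alpha(\sqrt2\beta)}{2\beta},\qquad
\alpha(x)=\Big(1+\frac{x\Phi(x)}{\phi(x)}\Big)^{-1},
\]
where $\Phi$ and $\phi$ are the standard normal distribution function and density.

Table \ref{tab} compares these values with the worst case. It also shows Poisson demand with $\sigma_n=\sqrt{\lambda_n}$. There, exponential service gives $\alpha(\beta)/\beta$ \cite{HW}, and deterministic service again leads to $M_\beta$ \cite{JMM}. At $\beta=1$, switching from deterministic to exponential service raises the mean queue by about $77\%$ under Poisson demand. Under overdispersion it lowers the mean queue by about $60\%$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & deterministic service, & exponential service, & exponential service,\\
$\beta$ & $\E M_\beta$ & overdispersed demand & Poisson demand\\
\hline
0.1 & 4.442 & 4.170 & 8.803\\
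0.5 & 0.532 & 0.366 & 1.009\\
1 & 0.126 & 0.0506 & 0.223\\
2 & 0.00902 & 0.00065 & 0.0134\\
\hline
\end{tabular}
\caption{Limits of $\E Q_n/\sigma_n$, evaluated from the formulas in the text.}
\label{tab}
\end{table}

The gain from variable service can be arbitrarily large. Let $h>1$, and let $S=h$ with probability $1/h$ and $S=0$ otherwise. The sequence $(T_k)$ visits every multiple of $h$, so Wald's identity gives $\hat V_\beta=\max_{k\ge0}(B(kh)-\beta kh)$. This is distributed as $\sqrt h\,M_{\beta\sqrt h}$, whose mean tends to zero as $h\to\infty$.

\begin{remark}
Inequality \eqref{order} does not extend to all increasing convex $f$. In the last example, take $h$ non-integer and $f(x)=(x-\beta h)^+$. As $\beta\to\infty$,
\[
\E f(\hat V_\beta)\ge\E(B(h)-2\beta h)^+=\ee^{-(2h+o(1))\beta^2},
\]
whereas $\E f(M_\beta)\le\sum_{k\ge1}\E(B(k)-\beta(k+h))^+=\ee^{-(c+o(1))\beta^2}$ with $c=\min_{k\ge1}(k+h)^2/(2k)>2h$. We also do not prove that deterministic service maximizes the probability of congestion. Whether $\P(\Gamma>\beta)\le\P(M_\beta>0)$ for $Y=B$ and every $G$ is left open.
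\end{remark}

\appendix

\section{Proofs of convergence results}\label{app}

\subsection{Proof of Theorem \ref{thm:fluid}}

We first prove a version for deterministic arrival times. Put $\kappa=3\gamma+4v$, and let $|\cdot|$ denote Lebesgue measure.

\begin{proposition}\label{prop:det}
For any $m$ arrival times in $[0,\infty)$ and $0<\Delta\le s$:
\begin{enumerate}
\item[{\rm(i)}] $\E|\{t:X(t)-s>N_{s-\Delta}(t)\}|$ and $\E|\{t:X(t)-s<N_{s+\Delta}(t)\}|$ are at most $\gamma m/\Delta^2$.
\item[{\rm(ii)}] $\E Q(t)\ge V_s(t)$ for all $t$.
\item[{\rm(iii)}] $\E\int(Q(t)-V_{s-\Delta}(t))^+\,\dd t\le\kappa m/(2\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $t$, the $\zeta_i(t)$ are martingale differences with respect to $(\cF_i)$, and $\E\int\zeta_i^2=\gamma$. Hence
\begin{equation}\label{noise}
\E\,\Xi(t)=0,\qquad\E\int\Xi(t)^2\,\dd t=\gamma m .
\end{equation}

(i) Lemma \ref{lem:reed} and subadditivity give
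\[
X-s\le N_{s-\Delta}+\cN(\Xi-\Delta),\qquad N_{s+\Delta}\le X-s+\cN(-\Xi-\Delta).
\]
Apply Lemma \ref{lem:op}(ii) to $\pm\Xi$ and use \eqref{noise}.

(ii) Taking expectations in Lemma \ref{lem:reed} shows that $x=\E X-s$ satisfies $x\ge L-s+Px^+$. Thus $x\ge N_s$, and $\E Q\ge x^+\ge V_s$.

(iii) We may assume $v<\infty$. Let $W=(Q-V_{s-\Delta})^+$. Then $0\le W\le m$, and $\E\int W<\infty$ because the total waiting time is at most $m\sum_iS_i$. Subtracting the equations for $X-s$ and $N_{s-\Delta}$ gives
\[
W\le(X-s-N_{s-\Delta})^+\le(\Xi+PW-\Delta)^+ .
\]
We square this inequality, as in Kingman's bound \cite{Kingman}. If $0\le w\le(z-\Delta)^+$, then $w^2+2\Delta w\le z^2$. Hence $W^2+2\Delta W\le(\Xi+PW)^2$. Integrate, and use $\int(PW)^2\le\int W^2$ together with \eqref{noise}:
\begin{equation}\label{square}
2\Delta\,\E\int W\le\gamma m+2\sum_{i=1}^m\E\int\zeta_i\,PW .
\end{equation}

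Fix $i$ and condition on $\cF_{i-1}$, so that $e_i$ is fixed. Let $w_x(t)$ be the conditional mean of $W(t)$ given $S_i=x$, and let $U(x)=\sum_{k\ge0}\P(T_k\le x)$. We claim that
\begin{equation}\label{lip}
w_y(t)-w_x(t)\le U(y-x)\qquad\text{for all } y>x\ge0\text{ and all }t .
\end{equation}
Run two systems with $S_i=x$ and $S_i=y$, with all other service times the same. By \eqref{entry}, $X^y\ge X^x$, and therefore
\[
0\le W^y-W^x\le Q^y-Q^x\le X^y-X^x .
\]
Let $q(t)$ be the conditional mean of $Q^y(t)-Q^x(t)$, and apply Lemma \ref{lem:reed} to both systems. The terms $\zeta_j$ with $j<i$ agree, and those with $j>i$ have mean zero in each system. The terms $\zeta_i$ differ by the indicator of $I=[e_i+x,e_i+y)$. Thus $q\le\one_I+Pq$. Since $q$ is bounded and vanishes on $(-\infty,0)$, iteration gives
\[
q(t)\le\sum_{k\ge0}\P(t-T_k\in I)\le U(y-x).
\]
The last step restarts $(T_k)$ at the first $k$ with $t-T_k\in I$. This proves \eqref{lip}.

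The conditional mean of $\zeta_i(t)PW(t)$ is a covariance of two functions of $S_i$. Writing it with independent copies $S,S'$ and using \eqref{lip}, we get
\begin{align*}
\E[\zeta_i(t)PW(t)\mid\cF_{i-1}]
&=\E\big[\one_{\{S'\le t-e_i<S\}}(Pw_S(t)-Pw_{S'}(t))\big]\\
&\le\E\big[\one_{\{S'\le t-e_i<S\}}U(S-S')\big].
\end{align*}
Lorden's inequality \cite{Lorden} states that the mean overshoot of $(T_k)$ over any level is at most $\E S^2/\E S$. With Wald's identity, it gives $U(x)\le x+1+v$. Integrating over $t$,
\[
\E\int\zeta_i\,PW\le\E\big[(S-S')^+(S-S'+1+v)\big]=v+\gamma(1+v).
\]
Substitute this into \eqref{square} and use $\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
Let a superscript $t$ indicate a value at time $0$ in the system fed by the arrivals in $[-t,0]$. As $t\to\infty$, we have $X^t\uparrow X$ and, by monotone convergence, $N_c^t\uparrow N_c$. Apply Proposition \ref{prop:det} conditionally on the arrivals in $[0,T]$, whose mean number is $\lambda T$. Restricting time to $[0,T]$ and using stationarity gives
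\[
\frac1T\int_0^T\P(X^t-s>N^t_{s-\Delta})\,\dd t\le\frac{\gamma\lambda}{\Delta^2},\qquad
\frac1T\int_0^T\E Q^t\,\dd t\le\E V_{s-\Delta}+\frac{\kappa\lambda}{2\Delta},
\]
as well as $\E Q^t\ge\E V_s^t$. Monotone convergence yields \eqref{fl2}. If $X-s>N_{s-\Delta}$, then $X^t-s>N^t_{s-\Delta}$ for all large $t$. Fatou's lemma therefore gives $\P(X-s>N_{s-\Delta})\le\gamma\lambda/\Delta^2$. The event $\{X-s<N_{s+\Delta}\}$ is handled in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{app:limit}

Since $L_n(t)=\E_*A_n(t-T_1,t]$, the scaled offered load $Z_n=(L_n-\lambda_n)/\sigma_n$ satisfies
\[
Z_n(-u)=\E_*[Y_n(u+T_1)-Y_n(u)],\qquad u\ge0 .
\]
Define $Z$ on $(-\infty,0]$ by the same formula with $Y$. As $\{\tau>k\}$ is determined by $T_1,\dots,T_k$, we have $\E_*\sum_{k<\tau}Z_n(-T_k)=\E_*Y_n(T_\tau)$. Hence
\[
\hat N_{n,b}=\cN(Z_n-b)(0),\qquad\hat N_b=\cN(Z-b)(0),
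\]
and the first identity is \eqref{scale}.

The variable $Y_n(u)$ is a sum of at most $1+u$ increments over intervals of length at most one. So the $Y_n(u)$ are uniformly integrable for bounded $u$, and $\E|Y_n(u)|\le C(1+u)$. Since $\E T_1=1$, each of the sequences $Y_n(u+T_1)$ and $Z_n(0)$ is uniformly integrable in $n$.

The next lemma uses a standard device for integral functionals; compare \cite{CK}.

\begin{lemma}\label{lem:fdd}
The process $Z$ is stationary with mean zero, and $\cN_K(Z_n-b)(0)\Rightarrow\cN_K(Z-b)(0)$ for all $K$ and $b$.
\end{lemma}

\begin{proof}
Suppose that measurable processes $f_n$ converge to $f$ in finite-dimensional distributions, jointly with some other processes. Suppose also that $f_n(t-T_1)$ is uniformly integrable in $n$ for each $t$. We claim that $Pf_n$ converges to $Pf$, jointly with all of these. Replace $Pf_n(t)$ by $J^{-1}\sum_{j\le J}f_n(t-S^{(j)})$, with independent $S^{(j)}\sim G$. For fixed $J$, joint convergence follows by conditioning on the $S^{(j)}$. Truncation at a level $C$ shows that the $L^1$ error of the replacement is at most
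\[
C/\sqrt J+2\,\E(|f_n(t-T_1)|-C)^+ .
\]
This can be made small uniformly in $n$, and likewise for $f$. The claim follows.

Taking $f_n(t)=Y_n(-t)$ shows that $Z_n=Pf_n-f_n$ converges to $Z$. So $Z$ is stationary, and its mean is zero by uniform integrability. Now take $f_n=(\cN_k(Z_n-b))^+$ for $k=1,\dots,K-1$ in turn. These processes are stationary and bounded by $\sum_{j<k}P^j|Z_n-b|$, so they are uniformly integrable.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $f$ be an integrable stationary process, and let $C>0$, $J\ge1$ and $0<\delta<b$. Put
\[
\eps=2\,\E(|f(0)|-C)^++\E\Big|\frac1J\sum_{k<J}P^kf(0)\Big|,\qquad
\eta_K=\frac{CJ}{K}\Big(1+\frac{CJ}{b-\delta}\Big).
\]
Then, with probability at least $1-2\eps/\delta$,
\[
\cN(f-b)(0)\le\cN_K(f-b+2\delta)(0)+\eta_K .
\]
\end{lemma}

\begin{proof}
Let $\tilde f$ be $f$ clipped to $[-C,C]$, and set
\[
f_1=\tilde f-\frac1J\sum_{k<J}P^k\tilde f,\qquad f_2=f-f_1,\qquad g=\frac1J\sum_{k<J}\sum_{j<k}P^j\tilde f .
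\]
Then $\E|f_2(0)|\le\eps$, $f_1=g-Pg$ and $|g|\le CJ/2$. With $c=b-\delta$, the value of a stopping time $\tau$ in \eqref{stop} for $f_1-c$ is
\[
g(0)-\E_*g(-T_\tau)-c\,\E_*\tau .
\]
If $\tau$ does at least as well as the constant time $1$, then $\E_*\tau\le1+CJ/c$. Replacing such a $\tau$ by $\tau\wedge K$ loses at most $CJ\,\E_*\one_{\{\tau>K\}}\le\eta_K$. Hence $\cN(f_1-c)(0)\le\cN_K(f_1-c)(0)+\eta_K$.

By Lemma \ref{lem:op}(iii), with probability at least $1-2\eps/\delta$ both $\cN(f_2-\delta)(0)$ and $\cN(-f_2-\delta)(0)$ are non-positive. On this event, subadditivity gives
\[
\cN(f-b)(0)\le\cN(f_1-c)(0),\qquad\cN_K(f_1-c)(0)\le\cN_K(f-b+2\delta)(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $f=Z_n$, the second term of $\eps$ is at most $\E|Y_n(T_J)|/J$. As $n\to\infty$, this converges to $\E|Y(T_J)|/J$, which tends to zero as $J\to\infty$ by Assumption \ref{as1}(b). So we can choose $C$ and $J$ to make $\eps$ as small as we like, both for $Z$ and for all $Z_n$ with $n$ large.

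Lemma \ref{lem:trunc} applied to $Z$ shows that $\hat N_b<\infty$ almost surely for each $b>0$. Being convex and non-increasing in $b$, the function $b\mapsto\hat N_b$ is almost surely continuous on $(0,\infty)$.

(i) Fix $b>0$ and $x\in\mathbb R$. Lemma \ref{lem:fdd} gives
\[
\liminf_n\P(\hat N_{n,b}>x)\ge\sup_K\P(\cN_K(Z-b)(0)>x)=\P(\hat N_b>x).
\]
For $2\delta<b$, Lemmas \ref{lem:fdd} and \ref{lem:trunc} give
\[
\limsup_n\P(\hat N_{n,b}>x)\le\P(\hat N_{b-2\delta}\ge x-\eta_K)+2\eps/\delta .
\]
Let $K\to\infty$, then $\eps\to0$, and then $\delta\to0$. We obtain $\hat N_{n,b}\Rightarrow\hat N_b$. Next, \eqref{fl1} with $\Delta=\delta\sigma_n$ and \eqref{scale} show that
\[
\hat N_{n,\beta+2\delta}\le\frac{X_n-s_n}{\sigma_n}\le\hat N_{n,\beta-2\delta}
\]
with probability tending to one, because $\lambda_n/\sigma_n^2\to0$. Letting $\delta\downarrow0$ proves (i).

(ii) Since $\hat N_b$ is strictly decreasing in $b$, we have $\{\hat N_\beta=0\}\subset\{\Gamma=\beta\}$. The convergence thus follows from (i). For each $b>0$, Lemma \ref{lem:op}(iii) gives $b\,\P(\Gamma>b)\le\E[Z(0);\Gamma>b]$. As $\E Z(0)=0$, this forces $\P(\Gamma>b)<1$.

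Now let $Y$ be Gaussian. A stopping time $\tau\le K$ enters $\Gamma$ only through the measure $\E_*\sum_{k<\tau}\one_{\{T_k\in\,\cdot\}}$. This measure has a density with values in $[0,1]$ with respect to $\sum_{k<K}\P(T_k\in\cdot)$, and $u\mapsto Z(-u)$ is almost surely integrable against the latter. By separability of $L^1$, countably many deterministic rules $\tau$ therefore suffice in \eqref{limit}. So $\Gamma$ is the supremum of countably many jointly Gaussian variables. Marginals of log-concave functions are log-concave \cite{Prekopa}. Hence the maximum of finitely many jointly Gaussian variables has a log-concave distribution function, and by taking limits so does $\Gamma$. This function is positive on $(0,\infty)$, and thus continuous there.

(iii) By \eqref{relax} for $Y_n$, Jensen's inequality and Lemma \ref{lem:tail}, the $\hat V_{n,b}$ are bounded in $L^r$ for some $r>1$. Hence $\E\hat V_{n,b}\to\E\hat V_b<\infty$ for each $b>0$, and the limit is continuous in $b$ by dominated convergence. For large $n$, \eqref{fl2} gives
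\[
\E\hat V_{n,\beta+\delta}\le\frac{\E Q_n}{\sigma_n}\le\E\hat V_{n,\beta-2\delta}+\frac{\kappa\lambda_n}{2\delta\sigma_n^2}.
\]
Let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tail}}\label{app:tail}

\begin{proof}
Choose $1<r<p(1-H)$, so that $p/r>2$. The constants $C_i$ below do not depend on $n$ or $G$. We use the elementary bound
\begin{equation}\label{elem}
\|(\chi-a)^+\|_r\le\|\chi\|_p^{p/r}a^{1-p/r},\qquad a>0 .
\end{equation}
Let $Y^*=\sup_{j\in\mathbb Z_+}(Y_n(j)-bj/2)$ and $\chi_k=Y_n(T_k)-Y_n(\lfloor T_k\rfloor)$. For $K\ge1$,
\begin{equation}\label{split}
\sup_{k\ge K}(R_k^n)^+\le\Big(Y^*-\frac{bK}4\Big)^++\sum_{k\ge K}\Big(\chi_k-\frac{bk}4\Big)^+ .
\end{equation}
Conditioning on $T_k$ shows that $\|\chi_k\|_p\le C_1$. By \eqref{elem}, the sum in \eqref{split} has $L^r$ norm at most $C_2\sum_{k\ge K}k^{1-p/r}$, which is finite and tends to zero as $K\to\infty$.

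It remains to bound $Y^*$ in $L^r$. Let $Y^*_m=\max_{j\le2^m}|Y_n(j)|$. For an integer $j\le2^m$, the interval $(0,j]$ is a union of dyadic blocks, at most one of each length $2^i$. There are $2^{m-i}$ blocks of that length in $(0,2^m]$. Since $H>1/p$,
\[
\|Y^*_m\|_p\le C_3\sum_{i=0}^m2^{(m-i)/p}\,2^{iH}\le C_4\,2^{mH}.
\]
Finally, $Y^*\le\sum_{m\ge1}(Y^*_m-b2^{m-2})^+$, so \eqref{elem} gives
\[
\|Y^*\|_r\le C_5\sum_{m\ge1}2^{m(1-p(1-H)/r)}<\infty .
\]
Both claims now follow from \eqref{split}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AR} R.~Aghajani and K.~Ramanan. The limit of stationary distributions of many-server queues in the Halfin--Whitt regime. \emph{Math. Oper. Res.}, 45:1016--1055, 2020.

\bibitem{Asmussen} S.~Asmussen. \emph{Applied Probability and Queues}. Springer, second edition, 2003.

\bibitem{BHM} O.~Boxma, M.~Heemskerk and M.~Mandjes. Single-server queues under overdispersion in the heavy-traffic regime. arXiv:1912.05279.

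\bibitem{CK} H.~Cremers and D.~Kadelka. On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$. \emph{Stochastic Process. Appl.}, 21:305--317, 1986.

\bibitem{DHP} A.~Daw, R.C.~Hampshire and J.~Pender. How to staff when customers arrive in batches. arXiv:1907.12650.

\bibitem{GG} D.~Gamarnik and D.A.~Goldberg. Steady-state $GI/G/n$ queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.}, 23:2382--2419, 2013.

\bibitem{GM} D.~Gamarnik and P.~Mom\v{c}ilovi\'c. Steady-state analysis of a multiserver queue in the Halfin--Whitt regime. \emph{Adv. Appl. Probab.}, 40:548--577, 2008.

\bibitem{Garsia} A.M.~Garsia. A simple proof of E.~Hopf's maximal ergodic theorem. \emph{J. Math. Mech.}, 14:381--382, 1965.

\bibitem{Gittins} J.C.~Gittins. Bandit processes and dynamic allocation indices. \emph{J. Roy. Statist. Soc. B}, 41:148--177, 1979.

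\bibitem{GL} D.A.~Goldberg and Y.~Li. Simple and explicit bounds for multi-server queues with $1/(1-\rho)$ scaling. arXiv:1706.04628.

\bibitem{HW} S.~Halfin and W.~Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.}, 29:567--588, 1981.

\bibitem{HK} M.B.~Haugh and L.~Kogan. Pricing American options: a duality approach. \emph{Oper. Res.}, 52:258--270, 2004.

\bibitem{HMM} M.~Heemskerk, M.~Mandjes and B.~Mathijsen. Staffing for many-server systems facing non-standard arrival processes. arXiv:2006.00515.

\bibitem{HHZZ} L.J.~Hong, W.~Huang, J.~Zhang and X.~Zhang. Staffing under Taylor's law: a unifying framework for bridging square-root and linear safety rules. arXiv:2311.11279.

\bibitem{JMM} P.~Jelenkovi\'c, A.~Mandelbaum and P.~Mom\v{c}ilovi\'c. Heavy traffic limits for queues with many deterministic servers. \emph{Queueing Syst.}, 47:53--69, 2004.

\bibitem{JPPX} X.~Jin, G.~Pang, Q.~Pei and L.~Xu. Many-server queues with heavy-tailed batch arrivals and reneging. arXiv:2612.05182.

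\bibitem{JK} G.~Jongbloed and G.~Koole. Managing uncertainty in call centres using Poisson mixtures. \emph{Appl. Stoch. Models Bus. Ind.}, 17:307--318, 2001.

\bibitem{Kingman} J.F.C.~Kingman. Some inequalities for the queue $GI/G/1$. \emph{Biometrika}, 49:315--324, 1962.

\bibitem{Lorden} G.~Lorden. On excess over the boundary. \emph{Ann. Math. Statist.}, 41:520--527, 1970.

\bibitem{Loynes} R.M.~Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.

\bibitem{MJLZ} B.W.J.~Mathijsen, A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and B.~Zwart. Robust heavy-traffic approximations for service systems facing overdispersed demand. arXiv:1512.05581.

\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Reed} J.~Reed. The $G/GI/N$ queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.}, 19:2211--2269, 2009.

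\bibitem{Rogers} L.C.G.~Rogers. Monte Carlo valuation of American options. \emph{Math. Finance}, 12:271--286, 2002.

\bibitem{Whitt80} W.~Whitt. The effect of variability in the $GI/G/s$ queue. \emph{J. Appl. Probab.}, 17:1062--1071, 1980.

\bibitem{Whitt84b} W.~Whitt. Heavy-traffic approximations for service systems with blocking. \emph{AT\&T Bell Lab. Tech. J.}, 63:689--708, 1984.

\bibitem{Whitt84a} W.~Whitt. Minimizing delays in the $GI/G/1$ queue. \emph{Oper. Res.}, 32:41--51, 1984.

\bibitem{Wolff} R.W.~Wolff. The effect of service time regularity on system performance. Report ORC 77-7, University of California, Berkeley, 1977.

\end{thebibliography}

\end{document}
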